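\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cX}{{\mathcal X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Undistorted free subsemigroups of elementary amenable groups and of solvable locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Cornulier and Tessera proved in \cite{CT} that a group of exponential growth contains a quasi-isometrically embedded free subsemigroup on two generators if it is finitely generated and solvable, or a connected Lie group. We prove that the same is true for all finitely generated elementary amenable groups and for all compactly generated solvable locally compact groups. Both results follow from a metric form of Milnor's lemma: in a compactly generated group with no such subsemigroup, each closed normal subgroup with solvable quotient is compactly generated. We also construct a finitely generated amenable group which has free subsemigroups, all of them distorted.
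\end{abstract}

\section{Introduction}

\noindent A finitely generated group has exponential growth as soon as two of its elements generate a free semigroup. Rosenblatt, \cite{Ros}, proved the converse for solvable groups, refining the theorem of Milnor and Wolf, \cite{Mil,Wolf}, and Chou, \cite{Chou}, proved it for elementary amenable groups. Such a semigroup gives an injective Lipschitz map from the binary tree into the group, but vertices that are far apart in the tree may be close in the group. We say that the semigroup is \emph{undistorted} if the map is bi-Lipschitz.

Cornulier and Tessera showed in \cite{CT} that an undistorted free subsemigroup can be found in each finitely generated solvable group, and in each connected Lie group, of exponential growth. This leaves the problem of whether Chou's theorem has an undistorted version, and likewise for solvable locally compact groups that are neither discrete nor connected, whose growth was studied by Guivarc'h in \cite{Gui}. We answer both questions in the affirmative. To our knowledge neither case was known. Chou's theorem has been strengthened in another direction by Osin, \cite{Osin}, who proved that the exponential growth is uniform. For embeddings of trees that are not required to be homomorphisms we refer to \cite{BS,KMR,LW}.

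Two examples show where the difficulty lies. A finitely generated solvable group of exponential growth has a subgroup of finite index which maps onto a group of affine transformations of a local field, still of exponential growth, see \cite{Gro,Bre}. One can play ping-pong in this quotient. Elementary amenable groups need not have such quotients. In the group of permutations of $\Z$ generated by the shift and a transposition of two neighbors, each solvable quotient of a subgroup of finite index is virtually cyclic.

Chou's proof instead passes to smaller and smaller finitely generated subgroups, and this does not respect the metric. Let $K = (\Z/2) \wr \Z^2$, let $t$ be a standard generator of $\Z^2$, and let $l$ generate the copy of $\Z/2$ at the origin. Then $t$ and $lt$ generate an undistorted free subsemigroup of $K$. A hyperbolic matrix in $\mathrm{SL}_2(\Z)$ defines an automorphism of $K$, and in the resulting group $K \rtimes \Z$ the length of $t^n$ is $O(\log n)$. Thus the semigroup is distorted in the larger group.

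Our main observation is that this cannot happen when the larger group acts isometrically on the relevant abelian quotient of $K$, no matter how distorted $K$ itself is. We measure an element of $K$ by how far a path leading to it must travel from the origin in the abelian quotient. Conjugation by a generator of the larger group changes this quantity by at most an additive constant. The length of an element in the larger group can therefore be estimated from below through the automorphism it induces on $K$.

Section~\ref{sec:pairs} contains the definitions and the ping-pong lemma for similarities. The argument just outlined is carried out in Section~\ref{sec:paths}, where it is combined with the finite generation criterion of Bieri, Neumann and Strebel, \cite{BNS}. In Section~\ref{sec:solvable} we treat abelian sections on which the action is not isometric, and we obtain the metric form of Milnor's lemma, Theorem~\ref{thm:milnor}, and the result on solvable groups, Corollary~\ref{cor:solvable}. Section~\ref{sec:ea} contains the result on elementary amenable groups, Corollary~\ref{cor:ea}. We show there also that it fails for extensions of an elementary amenable group by a group of subexponential growth, even in the presence of a free subsemigroup.

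\section{Undistorted pairs and groups of similarities}
\label{sec:pairs}

\noindent Groups are locally compact and Hausdorff, and homomorphisms are continuous. The neutral element is denoted by $e$, and $[x,y] = xyx^{-1}y^{-1}$. For a compactly generated group $G$ we fix a compact symmetric generating neighborhood $S$ of $e$, and write $|g|$ for the associated word length. Each compact subset of $G$ is contained in a power of $S$, so different choices of $S$ give bi-Lipschitz equivalent lengths. The growth of $G$ is that of the Haar measure of $S^n$.

By a \emph{word} in $a,b \in G$ we mean a positive word, possibly empty, and we use the same symbol for a word and for its value in $G$. The number of letters in $u$ is denoted by $\ell(u)$. If $w$ is the longest common prefix of $u = wu'$ and $v = wv'$, then $d(u,v) = \ell(u')+\ell(v')$ is the distance between $u$ and $v$ in the binary tree.

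\begin{definition}
Two elements $a,b$ of a compactly generated group $G$ form an \emph{undistorted pair} in $G$ if there is $c>0$ such that $|u^{-1}v| \ge c\, d(u,v)$, for all words $u,v$ in $a$ and $b$.
\end{definition}

\noindent A linear upper bound always holds, so this says that $a$ and $b$ freely generate a semigroup whose inclusion in $G$ is bi-Lipschitz. A group with an undistorted pair has exponential growth. Indeed, if $cm>1$, then the $2^n$ sets $ua^mS$, with $\ell(u)=n$, are pairwise disjoint and lie in a ball of radius $O(n)$.

An open subgroup of finite index in $G$ is compactly generated, and its word length is bi-Lipschitz equivalent to the one inherited from $G$. An undistorted pair in such a subgroup is therefore an undistorted pair in $G$.

\begin{lemma} \label{lm:criterion}
Let $a,b \in G$ and $C>0$. Suppose that $u^{-1}v \ne e$ and
$$\ell(u) \le C\big(|u^{-1}v|+1\big),$$
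whenever $u$ and $v$ are non-empty words with different first letters. Then $a,b$ form an undistorted pair.
\end{lemma}

\begin{proof} For such words we may interchange $u$ and $v$, so $d(u,v) \le 2C(|u^{-1}v|+1)$. If $u$ is any non-empty word, then taking for $v$ the letter with which $u$ does not begin gives
$$\ell(u) \le C\big(|u|+|a|+|b|+1\big).$$
Applied to the powers of $u$, this shows that $u \ne e$ in $G$. After cancelling common prefixes, we find $C'$ such that $u^{-1}v \ne e$ and $d(u,v) \le C'(|u^{-1}v|+1) \le 2C'|u^{-1}v|$, for all distinct words $u$ and $v$.
\end{proof}

\noindent The next lemma is a version of the ping-pong argument used in \cite{CT}.

\begin{lemma} \label{lm:similarity}
Let $G$ be a compactly generated group acting by affine maps, with continuous orbit maps, on a finite dimensional normed affine space $X$. Suppose that
$$\|g.x-g.y\| = r(g)\|x-y\|, \qquad g \in G, \quad x,y \in X,$$
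for a non-trivial homomorphism $r \colon G \to (0,\infty)$. Then $G$ has a fixed point in $X$ or contains an undistorted pair.
\end{lemma}

\begin{proof} Choose $a \in G$ with $\theta := r(a) \le 1/10$, and let $p$ be the fixed point of this contraction. Suppose that $q := g.p \ne p$, for some $g \in G$, and put $b = gag^{-1}$. Scale the norm so that $\|p-q\|=1$, and let $B$ be the closed ball of radius $2$ about $p$. Then $a.B$ lies within distance $2\theta$ of $p$, and $b.B$ within distance $3\theta$ of $q$. These two sets are contained in $B$ and are at distance at least $1/2$ from each other. If $u,v$ are non-empty words with different first letters, we therefore have
$$\|u^{-1}v.p - p\| = \theta^{-\ell(u)}\|v.p-u.p\| \ge \tfrac12\, \theta^{-\ell(u)}.$$
Choose $\Lambda \ge 2$ with $r(s) \le \Lambda$ and $\|s.p-p\| \le \Lambda$, for all $s \in S$. The triangle inequality gives $\|h.p-p\| \le \sum_{i=1}^{|h|}\Lambda^i \le \Lambda^{|h|+1}$, for all $h \in G$. Take $h = u^{-1}v$ and apply Lemma~\ref{lm:criterion}.
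\end{proof}

\section{Paths in a normal subgroup}
\label{sec:paths}

\noindent Throughout this section $K$ is a compactly generated group and $T$ is a compact symmetric generating neighborhood of $e$ in $K$. A \emph{path} is a finite sequence $k_0, \dots, k_l$ in $K$ with $k_i^{-1}k_{i+1} \in T$, for all $i$. For a non-zero homomorphism $\chi \colon K \to \R$ and $x,y \in K$, put
$$m(x,y) = \sup\Big\{\min_i \chi(k_i) : k_0, \dots, k_l \text{ is a path from } x \text{ to } y\Big\}.$$
This is a real number, symmetric in $x$ and $y$, and $m(x,y) \le \min\{\chi(x),\chi(y)\}$. Translating and concatenating paths gives
\begin{equation} \label{eq:m}
m(kx,ky) = \chi(k)+m(x,y), \qquad m(x,z) \ge \min\{m(x,y),m(y,z)\},
\end{equation}
for all $k,x,y,z \in K$.

\begin{definition}
The homomorphism $\chi$ is \emph{branching} if $m(x,y) < \min\{\chi(x),\chi(y)\}$, for some $x,y \in K$.
\end{definition}

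\noindent For discrete groups these are the homomorphisms outside the invariant of Bieri, Neumann and Strebel, \cite{BNS}, and the function $m$ describes the action on an $\R$-tree considered by Brown in \cite{Brown}.

Now fix a homomorphism $\pi \colon K \to V$ into a non-zero Euclidean space, such that $\pi(K)$ is closed and spans $V$. Each unit vector $\xi \in V$ defines a non-zero homomorphism $\chi_\xi(k) = \langle \pi(k),\xi\rangle$. The \emph{radius} of a path $k_0, \dots, k_l$ is $\max_i \|\pi(k_i)\|$.

For discrete groups the following lemma is due to Bieri, Neumann and Strebel. We check that the familiar proof, by pushing paths towards the origin, works for locally compact groups.

\begin{lemma} \label{lm:bns}
If none of the homomorphisms $\chi_\xi$ is branching, then $\ker \pi$ is compactly generated.
\end{lemma}

\begin{proof} Put $R = \max_{s \in T}\|\pi(s)\|$. By compactness of the unit sphere there is a finite set $P \subseteq K$, containing $e$, such that for each unit vector $\xi$ some $p \in P$ satisfies $\chi_\xi(p) > R+3$. Consider the compact set of triples $(\xi,x,y)$, where $\xi$ is a unit vector and
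\begin{equation} \label{eq:triple}
x,y \in TP, \qquad \chi_\xi(x) \ge 2, \qquad \chi_\xi(y) \ge 2.
\end{equation}
For each such triple there is, by assumption, a path from $x$ to $y$ on which $\chi_\xi > 1$. As $T$ is a neighborhood of $e$, the same path, extended by one step at each end, serves for all nearby triples. Hence there is $M>0$ such that, for each triple as in \eqref{eq:triple}, some path from $x$ to $y$ has radius at most $M$ and satisfies $\chi_\xi \ge 1$ throughout. Since $TP$ is compact, we may increase $M$ so that any two points of $TP$ are joined by a path of radius at most $M$.

Let $n \in \ker\pi$, and let $k_0, \dots, k_l$ be a path from $e$ to $n$ of radius $r$, where
$$r \ge r_0 := \max\{2R+2M+1,\, 4RM,\, 2M^2\}.$$
We construct a path from $e$ to $n$ of radius at most $r-1/2$. Call an index $i$ \emph{far} if $\|\pi(k_i)\| > r/2$. For a far index put $\xi_i = -\pi(k_i)/\|\pi(k_i)\|$, and choose $p_i \in P$ with $\chi_{\xi_i}(p_i) > R+3$. For all other indices, which include $0$ and $l$, put $p_i = e$. It suffices to join $k_ip_i$ to $k_{i+1}p_{i+1}$, for each $i$. Write $k_{i+1} = k_is$, with $s \in T$. We shall use the translate by $k_i$ of a path from $p_i$ to $sp_{i+1}$ of radius at most $M$.

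If one of $i$ and $i+1$ is not far, then any such translate has radius at most $r/2+R+M \le r-1/2$. If both are far, then $\|\xi_i-\xi_{i+1}\| \le 4R/r$, so
$$\chi_{\xi_i}(sp_{i+1}) \ge -R + (R+3) - 4RM/r \ge 2.$$
We can then choose the path so that $\chi_{\xi_i}(q) \ge 1$ at each of its points $q$. With $\sigma = \|\pi(k_i)\| \ge M^2$, we get
$$\|\pi(k_iq)\|^2 \le \sigma^2 - 2\sigma + M^2 \le (\sigma-1/2)^2 \le (r-1/2)^2,$$
as required.

Repeating this, we find a path $k_0, \dots, k_l$ from $e$ to $n$ of radius at most $r_0$. As $K$ is $\sigma$-compact and $\pi(K)$ is closed, $\pi$ is open onto its image. Hence there is a compact set $D \subseteq K$, containing $e$, whose image contains all elements of $\pi(K)$ of norm at most $r_0$. Write $k_i = n_id_i$, with $n_i \in \ker\pi$, $d_i \in D$ and $d_0=d_l=e$. Then $n$ is the product of the elements $n_i^{-1}n_{i+1}$, which belong to the compact set $DTD^{-1} \cap \ker\pi$.
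\end{proof}

\noindent For the rest of this section we assume that $K$ is a closed normal subgroup of a compactly generated group $G$, and that
\begin{equation} \label{eq:isometric}
\|\pi(gkg^{-1})\| = \|\pi(k)\|, \qquad g \in G, \quad k \in K.
\end{equation}
Word lengths are always taken in $G$. For $k \in K$, let $\rho(k)$ be the infimum of the radii of all paths from $e$ to $k$. Conjugation can multiply the number of steps in a path by a constant factor, but its effect on the radius is only additive:

\begin{lemma} \label{lm:radius}
There is $C>0$ such that $\rho(gkg^{-1}) \le \rho(k) + C|g|$, for all $g \in G$ and $k \in K$.
\end{lemma}

\begin{proof} The compact set $\{sxs^{-1} : s \in S,\, x \in T\}$ is contained in $T^n$, for some $n \ge 1$. Put $C = n \max_{x \in T}\|\pi(x)\|$. Let $s \in S$, and let $k_0, \dots, k_l$ be a path from $e$ to $k$ of radius $r$. By \eqref{eq:isometric}, the points $sk_is^{-1}$ have images of norm at most $r$. Consecutive ones can be joined in $n$ steps, and this produces a path from $e$ to $sks^{-1}$ of radius at most $r+C$. The lemma follows by induction on $|g|$.
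\end{proof}

\begin{proposition} \label{prop:branching}
If $\chi_\xi$ is branching, for some unit vector $\xi$, then $K$ contains two elements which form an undistorted pair in $G$.
\end{proposition}

\begin{proof} Put $\chi = \chi_\xi$. Since $|\chi(x)| \le \|\pi(x)\|$, we have
\begin{equation} \label{eq:rho-m}
\rho(h) \ge -m(e,h), \qquad h \in K.
\end{equation}
By \eqref{eq:m} there is $k \in K$ such that $-\delta := m(e,k) < \min\{0,\chi(k)\}$. Choose $a \in T$ with $\chi(a)>0$, and put $b = ka^n$, with $n \ge 1$ so large that $\chi(b)>0$.

For $x \in K$ and $j \ge 0$, the path $x, xa, \dots, xa^j$ shows that $m(x,xa^j) = \chi(x)$. In particular, $m(e,a) = 0$, $m(k,b) = \chi(k)$ and $m(e,b) \ge -\delta$. As $\chi$ increases along the prefixes of a word, \eqref{eq:m} yields $m(x,xw) \ge \chi(x)-\delta$, for each $x \in K$ and each word $w$. If $u$ begins with $a$ and $v$ begins with $b$, it follows that
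$$m(e,u) \ge \min\{0,\chi(a)-\delta\} > -\delta, \qquad m(k,v) \ge \min\{\chi(k),\chi(b)-\delta\} > -\delta.$$
But $-\delta = m(e,k) \ge \min\{m(e,u), m(u,v), m(v,k)\}$, so
\begin{equation} \label{eq:separate}
m(u,v) \le -\delta.
\end{equation}
By symmetry, \eqref{eq:separate} holds for any two non-empty words $u,v$ with different first letters. Fix two such words and put $y = u^{-1}v$. Then $y \ne e$, since $m(u,u) = \chi(u) > 0$. Moreover,
$$\mu := m(e,y) = m(u,v)-\chi(u) < -\chi(u) < \chi(y).$$

Consider the conjugate $h = yay^{-1}$. We have
$$m(h,hy) = \chi(a)+\mu > \mu, \qquad m(hy,y) = m(ya,y) = \chi(y) > \mu.$$
Since $\mu \ge \min\{m(e,h), m(h,hy), m(hy,y)\}$, this forces $m(e,h) \le \mu$. By \eqref{eq:rho-m} and Lemma~\ref{lm:radius},
$$\ell(u)\min\{\chi(a),\chi(b)\} \le \chi(u) \le -\mu \le \rho(yay^{-1}) \le \rho(a) + C|u^{-1}v|.$$
Lemma~\ref{lm:criterion} now applies.
\end{proof}

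\noindent Together with Lemma~\ref{lm:bns} this gives:

\begin{corollary} \label{cor:kernel}
Let $G$ be a compactly generated group with no undistorted pair, and let $K$ be a compactly generated closed normal subgroup. If $\pi$ is a homomorphism from $K$ onto a closed subgroup of a Euclidean space satisfying \eqref{eq:isometric}, then $\ker\pi$ is compactly generated.
\end{corollary}

\section{Solvable quotients}
\label{sec:solvable}

\noindent Let $G$ be a compactly generated group. A \emph{layer} of $G$ is a quotient $Z = L/K$ of closed normal subgroups of $G$ which is compact and abelian, or is isomorphic to $\Z^d$ or to $\R^d$, for some $d \ge 1$. In the last two cases conjugation defines a representation $G \to \mathrm{GL}_d(\R)$. We call such a layer \emph{irreducible} if $G$ acts irreducibly on $\Q^d$, respectively, on $\R^d$. A layer is \emph{bounded} if it is compact, or if the image of $G$ in $\mathrm{GL}_d(\R)$ is relatively compact, in which case $G$ preserves an inner product on $\R^d$.

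If $Z$ is a bounded layer, then the $G$-orbits in $Z$ are relatively compact, and the space $\mathrm{Hom}(Z,\C)$ of homomorphisms into the additive group $\C$ is a finite dimensional complex vector space with a $G$-invariant norm. A \emph{bounded series} from $G$ to $K$ is a chain of closed normal subgroups
$$G = K_0 \supseteq K_1 \supseteq \cdots \supseteq K_n = K,$$
with $n \ge 0$, whose successive quotients are bounded layers.

\begin{lemma} \label{lm:weight}
Suppose that there is a bounded series from $G$ to $K$. Let $\lambda \colon G \to \C^\times$ be a homomorphism with $|\lambda|$ non-trivial, and let $f \colon K \to \C$ be a non-zero homomorphism such that
\begin{equation} \label{eq:weight}
f(gkg^{-1}) = \lambda(g)f(k), \qquad g \in G, \quad k \in K.
\end{equation}
Then $G$ contains an undistorted pair.
\end{lemma}

\begin{proof} We use induction on the length $n$ of the series. Taking $g \in K$ in \eqref{eq:weight} shows that $\lambda = 1$ on $K$, so the case $n=0$ does not occur. Put $L = K_{n-1}$ and $Z = L/K$. Let $X$ be the set of continuous functions $c \colon L \to \C$ that extend $f$ and satisfy
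$$c(ll') = c(l) + \lambda(l)c(l'), \qquad l,l' \in L.$$
If it is non-empty, then $X$ is an affine space, and $G$ acts affinely on it by
$$(g.c)(l) = \lambda(g)\,c(g^{-1}lg).$$
The orbit maps are continuous for the topology of pointwise convergence. The difference of two elements of $X$ satisfies the same cocycle identity and factors through $Z$. We also note that $[ll',z] = l[l',z]l^{-1}[l,z]$, whence
\begin{equation} \label{eq:commutator}
f([ll',z]) = f([l,z]) + \lambda(l)f([l',z]), \qquad f([k,z]) = (1-\lambda(z))f(k),
\end{equation}
for all $l,l',z \in L$ and $k \in K$.

Suppose first that $\lambda(z) \ne 1$, for some $z \in L$. By \eqref{eq:commutator}, the function
$$c(l) = (1-\lambda(z))^{-1}f([l,z])$$
belongs to $X$. If $\eta$ is the difference of two elements of $X$, then $\eta(lz) = \eta(zl)$, that is,
$$(1-\lambda(z))\,\eta(l) = (1-\lambda(l))\,\eta(z), \qquad l \in L.$$
Thus $X$ is the affine line $c + \C\,(1-\lambda)|_L$, and the linear part of the action of $g$ is multiplication by $\lambda(g)$. An element $k \in K$ acts as translation by $-f(k)(1-\lambda)|_L$. As $f \ne 0$, there is no fixed point, and Lemma~\ref{lm:similarity} provides an undistorted pair.

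Suppose next that $\lambda = 1$ on $L$. By \eqref{eq:commutator}, the antisymmetric function $(l,z) \mapsto f([l,z])$ factors through a continuous function on $Z \times Z$. It is bounded on each $G$-orbit, and conjugation by $g$ multiplies it by $\lambda(g)$. Since $|\lambda|$ is unbounded, the function is zero. Hence $f$ vanishes on the closure $L'$ of the commutator subgroup of $L$. A real valued homomorphism on a closed subgroup of a locally compact abelian group extends to the whole group, see \cite[\S 24]{HR}. Applied to $K/L' \subseteq L/L'$, this shows that $X$ is non-empty.

Now $X$ is an affine space over $\mathrm{Hom}(Z,\C)$, on which $g$ acts as a similarity of ratio $|\lambda(g)|$. By Lemma~\ref{lm:similarity} we may assume that there is a fixed point. This is a non-zero homomorphism $L \to \C$ satisfying \eqref{eq:weight} on $L$, so the induction hypothesis applies.
\end{proof}

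\begin{lemma} \label{lm:bounded}
Suppose that $G$ contains no undistorted pair, and that there is a bounded series from $G$ to $L$. Then each irreducible layer $L/K$ is bounded.
\end{lemma}

\begin{proof} Let $\pi \colon L \to L/K \subseteq \C^d$ be the quotient map. The representation of $G$ on $\C^d$ factors through the solvable group $G/L$. It is semisimple, being obtained from an irreducible representation over $\Q$ or $\R$ by extension of scalars. Let $G_0$ be the preimage of the identity component of the Zariski closure of the image of $G$. Then $G_0$ is a closed normal subgroup of finite index, and hence open. Its action is semisimple by Clifford's theorem, and triangular in some basis by the Lie--Kolchin theorem. It is therefore diagonal in some basis, with entries given by homomorphisms $\lambda_1, \dots, \lambda_d \colon G_0 \to \C^\times$.

If $|\lambda_j|=1$, for all $j$, then the layer is bounded. Assume that some $|\lambda_j|$ is non-trivial, and let $f \colon L \cap G_0 \to \C$ be the $j$th coordinate of $\pi$ in this basis. It is non-zero, because $\pi(L \cap G_0)$ has finite index in $\pi(L)$ and so spans $\C^d$. It satisfies \eqref{eq:weight} for $G_0$ and $\lambda_j$. Intersecting the given series with $G_0$ replaces each layer by an open subgroup of finite index, and gives a bounded series from $G_0$ to $L \cap G_0$. By Lemma~\ref{lm:weight} there is an undistorted pair in $G_0$, and hence in $G$, which is a contradiction.
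\end{proof}

\noindent We need the following classical fact, see \cite{Gui} and \cite{Los}: a compactly generated group has polynomial growth if it has a finite series of closed normal subgroups, ending with the trivial group, such that its conjugation orbits in each successive quotient are relatively compact.

For discrete groups with no free subsemigroup at all, the finite generation in the next theorem goes back to an argument of Milnor, \cite{Mil}, see also \cite{Ros,LMR}.

\begin{theorem} \label{thm:milnor}
Let $G$ be a compactly generated locally compact group with no undistorted pair, and let $N$ be a closed normal subgroup such that $G/N$ is solvable. Then $N$ is compactly generated, and $G/N$ has polynomial growth.
\end{theorem}

\begin{proof} Say that a closed normal subgroup $L$ is \emph{good} if it is compactly generated and there is a bounded series from $G$ to $L$. The group $G$ is good, and by the fact just quoted it suffices to show that $N$ is good.

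If $L$ is good and $L/K$ is a compact or an irreducible layer, then $K$ is good. In the compact case this holds because closed cocompact subgroups of compactly generated groups are compactly generated. In the irreducible case the layer is bounded, by Lemma~\ref{lm:bounded}. The quotient map $L \to L/K \subseteq \R^d$ then satisfies \eqref{eq:isometric} for a suitable inner product, so $K$ is compactly generated by Corollary~\ref{cor:kernel}.

The closures of the terms of the derived series of $G/N$ pull back to closed normal subgroups $G = D_0 \supseteq \cdots \supseteq D_r = N$ with abelian successive quotients. Suppose that $D_j$ is good. Then $D_j/D_{j+1}$ is a compactly generated abelian group, and so has the form $\Z^q \times \R^p \times F$, with $F$ compact, see \cite[\S 9]{HR}. The subgroups $F$ and $\R^p \times F$ are invariant under all automorphisms. Composition series of the $G$-modules $\Q^q$ and $\R^p$ now give a finite chain of closed normal subgroups of $G$, from $D_j$ down to $D_{j+1}$, whose successive quotients are irreducible or compact layers. Hence $D_{j+1}$ is good, and by induction so is $N$.
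\end{proof}

\begin{corollary} \label{cor:solvable}
For a compactly generated solvable locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ does not have polynomial growth.
\item $G$ has exponential growth.
\item $G$ contains an undistorted free subsemigroup on two generators.
\end{enumerate}
\end{corollary}

\begin{proof} Theorem~\ref{thm:milnor}, with $N = \{e\}$, gives (1) $\Rightarrow$ (3). We saw in Section~\ref{sec:pairs} that (3) $\Rightarrow$ (2), and (2) $\Rightarrow$ (1) is trivial.
\end{proof}

\section{Elementary amenable groups}
\label{sec:ea}

\noindent All groups in this section are discrete. The elementary amenable groups form the smallest class which contains the finite and the abelian groups and is closed under subgroups, quotients, extensions and directed unions. We use the description of this class given by Kropholler, Linnell and Moody in \cite[Section 3]{KLM}. Let $\cX_0$ consist of the trivial group. Let $\cX_{\alpha+1}$ consist of the groups $H$ with a normal subgroup $M$ such that $H/M$ is finitely generated and virtually abelian, and each finitely generated subgroup of $M$ belongs to $\cX_\alpha$. At limit ordinals take unions. A group is then elementary amenable if and only if it belongs to $\cX_\alpha$, for some ordinal $\alpha$.

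\begin{theorem} \label{thm:ea}
Let $G$ be a finitely generated group with no undistorted pair, and let $N$ be a normal subgroup such that $G/N$ is elementary amenable. Then $N$ is finitely generated, and $G/N$ is virtually nilpotent.
\end{theorem}

\begin{proof} Let $\mathcal{K}$ be the set of normal subgroups $K$ of $G$, containing $N$, for which $G/K$ is virtually solvable. Theorem~\ref{thm:milnor}, applied to a subgroup of finite index in $G$, shows that each $K \in \mathcal{K}$ is finitely generated and that $G/K$ has polynomial growth. Thus $G/K$ is virtually nilpotent, by \cite{Mil,Wolf}. It remains to show that $N \in \mathcal{K}$.

Let $\alpha$ be the least ordinal such that $K/N \in \cX_\alpha$, for some $K \in \mathcal{K}$. It exists because $G \in \mathcal{K}$, and it is either $0$ or a successor. Assume that $\alpha = \beta+1$, and choose a normal subgroup $M$ of $K$, containing $N$, such that $K/M$ is virtually abelian and all finitely generated subgroups of $M/N$ belong to $\cX_\beta$. Being finitely generated, $K$ has only finitely many subgroups of any given finite index. It therefore has a characteristic subgroup $K_1$ of finite index whose image in $K/M$ is abelian.

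Put $K_2 = [K_1,K_1]N$. This is a normal subgroup of $G$ contained in $M$. The group $G/K_1N$ has the finite normal subgroup $K/K_1N$ with virtually solvable quotient. Passing to the centralizer of this finite subgroup, we see that $G/K_1N$ is virtually solvable. As $K_1N/K_2$ is abelian, it follows that $K_2 \in \mathcal{K}$. But then $K_2$ is finitely generated, so $K_2/N \in \cX_\beta$, contrary to the choice of $\alpha$. Hence $\alpha = 0$ and $N \in \mathcal{K}$.
\end{proof}

\noindent Virtually nilpotent groups have polynomial growth, so the case $N = \{e\}$ gives the undistorted version of Chou's theorem:

\begin{corollary} \label{cor:ea}
For a finitely generated elementary amenable group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is not virtually nilpotent.
\item $G$ has exponential growth.
\item $G$ contains a free subsemigroup on two generators.
\item $G$ contains an undistorted free subsemigroup on two generators.
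\end{enumerate}
\end{corollary}

\noindent We finally show that (3) and (4) are not equivalent for amenable groups in general. The construction uses the embedding method of B.~H.\ Neumann and H.\ Neumann, \cite{NN}, with a torsion group on top, as in the work of Bartholdi and Erschler, \cite{BE}.

\begin{lemma} \label{lm:B}
There is a countable locally solvable group $B$, generated by involutions and containing a free subsemigroup on two generators, in which each element $h$ has the form $[x,y]$, for some $x,y \in B$ commuting with $h$.
\end{lemma}

\begin{proof} Let $H$ be a countable locally solvable group, identified with the constant functions in $H^{\Z} \rtimes \Z$. Let $H_1$ be the subgroup generated by $H$, the shift $\sigma$, and the functions $y_h(n) = h^n$, for $h \in H$. With the convention $(\sigma y \sigma^{-1})(n) = y(n+1)$, we have $h = [\sigma,y_h]$, and $h$ commutes with $\sigma$ and $y_h$. The group $H_1$ is countable. It is locally solvable, since each finite subset lies in $H_0^{\Z} \rtimes \Z$, for a finitely generated subgroup $H_0$ of $H$.

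Embed $H_1$ as the first factor in $H_2 = (H_1 \times H_1) \rtimes \Z/2$, where the generator $\tau$ of $\Z/2$ interchanges the factors. Each element $(x,x^{-1})$ is the product of a conjugate of $\tau$ with $\tau$, and
$$([x,y],e) = (x,x^{-1})\,(y,y^{-1})\,((yx)^{-1},yx).$$
Thus each element of $H$ is a product of involutions in the countable locally solvable group $H_2$. Start with $H = (\Z/2) \wr \Z$, repeat the passage from $H$ to $H_2$, and let $B$ be the union of the resulting sequence.
\end{proof}

\begin{proposition}
There is a finitely generated amenable group $W$ which contains a free subsemigroup on two generators, but no undistorted pair. It has an elementary amenable normal subgroup with quotient of subexponential growth.
\end{proposition}

\begin{proof} By \cite{Gri} there is an infinite finitely generated $3$-group $\Gamma$ of subexponential growth. Choose distinct elements $x_1,x_2,\dots$ of $\Gamma$ such that the elements $x_ix_j^{-1}$, $i \ne j$, are pairwise distinct. This can be done inductively, as only finitely many values of the next element $x$ are excluded at each step. Indeed, the only equations to be avoided in which $x$ occurs twice have the form $xx_j^{-1} = x_kx^{-1}$, that is, $(xx_j^{-1})^2 = x_kx_j^{-1}$, and squaring is injective on a $3$-group.

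Let $b_1,b_2,\dots$ be involutions generating the group $B$ of Lemma~\ref{lm:B}. Define $\varphi \colon \Gamma \to B$ by $\varphi(x_i) = b_i$, and $\varphi = e$ elsewhere. Let $W$ be the subgroup of $B^\Gamma \rtimes \Gamma$ generated by $\varphi$ and $\Gamma$. Then $W = E \rtimes \Gamma$, where $E$ is generated by the left translates of $\varphi$.

The supports of two distinct translates meet in at most one point, so $[E,E]$ is contained in the group $B^{(\Gamma)}$ of finitely supported functions. For $i \ne j$, the commutator of $\varphi$ with its translate by $x_ix_j^{-1}$ takes the value $[b_i,b_j]$ at $x_i$ and is trivial elsewhere. Evaluation at any point maps $E$ onto $B$, and the perfect group $B$ is normally generated by the elements $[b_i,b_j]$. Conjugating by $\Gamma$ and by $E$, we conclude that $[E,E] = B^{(\Gamma)}$. In particular, $E$ is elementary amenable, $W$ is amenable, and $W$ contains a free subsemigroup on two generators.

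The group $E/[E,E]$ has exponent at most $2$, and $\Gamma$ is a torsion group. Each $a \in W$ therefore has a power $h = a^m$, with $m \ge 1$, in $B^{(\Gamma)}$. Applying Lemma~\ref{lm:B} in each coordinate, write $h = [x,y]$, where $x,y \in B^{(\Gamma)}$ commute with $h$. Then
$$|a^{mn^2}| = \big|[x^n,y^n]\big| \le 2n\big(|x|+|y|\big),$$
for all $n \ge 1$. Hence $a$ belongs to no undistorted pair.
\end{proof}

\end{document}
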